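\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\ot}{\otimes}
\newcommand{\ww}{\wedge}
\newcommand{\BC}{\mathbb C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cM}{\mathcal M}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Koszul kernels and the border rank of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n\times n$ matrix multiplication has border rank at least $2n^2-\lceil\log_2n\rceil$ for all $n$ outside a set of density zero. This is one more than the bound of Landsberg and Micha{\l}ek. The proof treats the kernels of all the Koszul flattenings together, as a module over the exterior algebra. For the product of an $n\times n$ and an $n\times w$ matrix with $w\le n$, we prove the bound $n^2+nw-n+w-\lceil\log_2n\rceil-1$, which exceeds theirs by about $n(n-w)$.
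\end{abstract}
\maketitle

\section{Introduction}

All vector spaces are complex. The product of a $u\times v$ matrix and a $v\times w$ matrix is encoded by the tensor
\[
\MM{u,v,w}=\sum_{i=1}^u\sum_{j=1}^v\sum_{l=1}^w x_{ij}\ot y_{jl}\ot z_{li}\in A\ot B\ot C,
\]
and $\MM n$ stands for $\MM{n,n,n}$. The \emph{border rank} $\ur(T)$ of a tensor $T$ is the least $r$ for which $T$ is a limit of sums of $r$ tensors of the form $a\ot b\ot c$. The growth rate of $\ur(\MM n)$ determines the exponent of matrix multiplication.

The first nontrivial general lower bounds for $\ur(\MM n)$ were $\frac32n^2$, due to Strassen \cite{Str}, and $\frac32n^2+\frac n2-1$, due to Lickteig \cite{Lic}. Landsberg and Ottaviani \cite{LO} reached $2n^2-n$ with Koszul flattenings. By adding the border substitution method, Landsberg and Micha{\l}ek \cite{LM17,LM18} proved that for $0<m<n$,
\begin{equation}\label{old}
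\ur(\MM{n,n,w})\ge 2nw-w+m-\left\lfloor\frac{w\binom{n+m-1}{n}}{\binom{2n-2}{n-1}}\right\rfloor,
\end{equation}
and hence $\ur(\MM n)\ge 2n^2-\lceil\log_2n\rceil-1$. Conner, Harper and Landsberg \cite{CHL} later showed $\ur(\MM3)\ge17$. To our knowledge \eqref{old} has remained the best bound for large square matrices; see the recent account in \cite{Lov}. Our first result nearly halves its error term.

\begin{theorem}\label{square}
Let $1\le s\le n/25$ and $m=n-s$. Then
\[
\ur(\MM{n,n,w})\ge 2nw-w+m-\left\lfloor\Big(1+4\sqrt{\tfrac sn}\Big)\frac{w\binom{n+m-2}{n}}{\binom{2n-2}{n-1}}\right\rfloor .
\]
In particular, $\ur(\MM n)\ge 2n^2-s$ if also $2^s\ge n+4\sqrt{sn}$. For all $n$ outside a set of density zero this gives
\[
\ur(\MM n)\ge 2n^2-\lceil\log_2n\rceil,
\]
which is larger than the bound \eqref{old} for every choice of $m$.
\end{theorem}

For $w<n$ the gain is much larger.

\begin{theorem}\label{rect}
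Let $0\le m<u\le v$. Then for all $w$,
\[
\ur(\MM{u,v,w})\ge w(u+v-1)+m-\left\lfloor\frac{w\binom{v+m-1}{v}}{\binom{u+v-2}{v-1}}\right\rfloor .
\]
In particular, for $w\le n$,
\[
\ur(\MM{n,n,w})\ge n^2+nw-n+w-\lceil\log_2n\rceil-1 .
\]
\end{theorem}

The last bound exceeds \eqref{old} by at least $(n-2)(n-w)-\lceil\log_2n\rceil$, which is positive for all $w<n$ once $n\ge6$. For instance, the lower bound for $\ur(\MM{n,n,n/2})$ rises from $n^2+O(n)$ to $\frac32n^2-O(n)$. Some values for $\MM{n,n,w}$ follow.
\[
\begin{array}{rr|rr}
n&w&\text{best case of \eqref{old}}&\text{new bound}\\ \hline
100&50&10{,}043&14{,}945\\
100&90&18{,}002&18{,}983\\
300&300&179{,}990&179{,}991\\
10{,}000&10{,}000&199{,}999{,}985&199{,}999{,}986
\end{array}
\]
For small $w$ the best earlier bounds are those of \cite{CHL}, of the form $n^2+cn+w$ with $c<3$. Theorem \ref{rect} improves on them for $w\ge4$ and large $n$. For $w=2$ it is weaker.

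Theorem \ref{rect} follows the strategy of \cite{LM18}, but uses a Koszul flattening that is a square matrix even when $u\ne v$. This matrix is classical: its determinant is the hyperdeterminant of boundary format \cite[Ch.~14]{GKZ}. Unbalanced Koszul flattenings were applied to generic tensors in \cite{KMW}. The bound of \cite{LO} for $\MM{u,v,w}$ is smaller than our case $m=0$ by the factor $u/v$.

Theorem \ref{square} needs more than the rank of a flattening. A border rank decomposition produces a submodule of the kernel of the Koszul flattenings, with prescribed dimension in each degree. If the decomposition is too short, the lowest piece of this submodule generates more than fits in a higher one. The idea of passing to the limit in all degrees at once comes from border apolarity \cite{BB}, where the ring is a polynomial ring.

For square matrices our improvement is by one only. We do not remove the logarithm, and a lower bound of $2n^2$ remains open. In \S\ref{limits} we record two limitations of the rank method.

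\section{Preliminaries}

Let $U,V,W$ have dimensions $u,v,w$, with bases $\bu_i$ of $U$ and $\bv_j$ of $V$, and dual basis $\bv^j$ of $V^*$. We identify $B^*=V\ot W$ and $C=U\ot W$, so that
\[
\MM{u,v,w}=\sum_{i,j}x_{ij}\ot(\bv^j\ot\bu_i)\ot\Id_W .
\]
Its border rank does not depend on the order of $u,v,w$. We write $[k]=\{1,\dots,k\}$. If $e_1,\dots,e_k$ is a basis and $S\subset[k]$, then $e_S$ is the wedge product of the $e_t$, $t\in S$, in increasing order.

We place Young diagrams in the lower left corner of a $u\times v$ matrix: the box $(a,b)$ covers the entry $x_{u+1-a,\,b}$. Let $M^\lambda$ be the tensor obtained from $\MM{u,v,w}$ by deleting the terms whose $x_{ij}$ is covered by $\lambda$. For $u=v$, the next statement is the first part of the proof of \eqref{old} in \cite{LM18}.

\begin{proposition}\label{subst}
For $0\le m\le uv$ there is a Young diagram $\lambda$ with $m$ boxes such that $\ur(\MM{u,v,w})\ge\ur(M^\lambda)+m$.
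\end{proposition}

\begin{proof}
The border substitution method \cite{BL,LM17} says the following. If $T\in A\ot B\ot C$ is injective as a map $A^*\to B\ot C$, then there is an $m$-dimensional subspace $S\subset A$ such that the image of $T$ in $(A/S)\ot B\ot C$ has border rank at most $\ur(T)-m$. For $T=\MM{u,v,w}$, these subspaces form a closed subset of the Grassmannian, stable under $GL(U)\times GL(V)$. By Borel's fixed point theorem, one of them is fixed by any given Borel subgroup. For a suitable Borel subgroup, the fixed subspaces are the spans of the $x_{ij}$ covered by Young diagrams.
\end{proof}

Let $\dim E=k$ and $T=\sum_t a_t\ot b_t\ot c_t\in E\ot B\ot C$. The $q$-th \emph{Koszul flattening} of $T$ is
\[
T^{\ww q}:\Lambda^qE\ot B^*\to\Lambda^{q+1}E\ot C,\qquad
\omega\ot\beta\mapsto\sum_t\beta(b_t)\,a_t\ww\omega\ot c_t .
\]
By \cite{LO},
\begin{equation}\label{koszul}
\ur(T)\ge\rank(T^{\ww q})\Big/\binom{k-1}{q}.
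\end{equation}
The exterior algebra $\Lambda E$ acts on the right by $(\omega\ot\beta)\cdot\eta=(\omega\ww\eta)\ot\beta$, and the Koszul flattenings commute with this action. For a subspace $L$, we write $L\cdot\Lambda^hE$ for the span of the products.

From now on $k=u+v-1$, the space $E$ has basis $e_1,\dots,e_k$, and $D=\binom{k-1}{u-1}$. The projection $x_{ij}\mapsto e_{i+j-1}$ sends $M^\lambda$ to $H_\lambda\ot\Id_W$, where
\[
H_\lambda=\sum_{x_{ij}\text{ not covered by }\lambda}e_{i+j-1}\ot\bv^j\ot\bu_i\in E\ot V^*\ot U .
\]
Both the source and the target of $H_\lambda^{\ww(u-1)}$ have dimension $kD$. So \eqref{koszul} gives
\begin{equation}\label{basic}
\ur(M^\lambda)\ge kw-\frac wD\dim\ker H_\lambda^{\ww(u-1)} .
\end{equation}

\section{Proof of Theorem \ref{rect}}

We start with the second assertion. Apply the first to $\MM{w,n,n}$, and put $s=\lceil\log_2n\rceil+1$. If $s\ge w$, take $m=0$. Otherwise take $m=w-s$. We have $\binom{n+w-1}{n}<2\binom{n+w-2}{n-1}$, and $\binom{a-1}{n}<\frac12\binom an$ for $n\le a<2n$. Hence the quantity inside the floor is less than $n2^{1-s}\le1$, and the second assertion follows.

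By Proposition \ref{subst} and \eqref{basic}, the first assertion reduces to showing that for $u\le v$ and $|\lambda|=m$,
\begin{equation}\label{kerbound}
\dim\ker H_\lambda^{\ww(u-1)}\le\binom{v+m-1}{v}.
\end{equation}
We first bound the kernel by a sum over the boxes of $\lambda$, and then estimate the sum. Both steps extend the corresponding steps for $u=v$ in \cite{LM18}.

\medskip\noindent\textbf{Part 1)} We claim that
\begin{equation}\label{boxes}
\dim\ker H_\lambda^{\ww(u-1)}\le\sum_{(a,b)\in\lambda}g(a,b),\qquad
g(a,b)=\binom{u-a+b-1}{b-1}\binom{v-b+a-1}{a-1}.
\end{equation}
The rows of the matrix of $H_\lambda^{\ww(u-1)}$ correspond to the vectors $e_P\ot\bu_i$ with $P=\{p_1<\dots<p_u\}$. Its columns correspond to the vectors $e_{[k]\setminus Q}\ot\bv_j$ with $Q=\{q_1<\dots<q_v\}$. Put $t=i+j-1$. The entry in row $(P,i)$ and column $(Q,j)$ is $\pm1$ if $P\cup Q=[k]$, $P\cap Q=\{t\}$ and $x_{ij}$ is not covered by $\lambda$. Otherwise it is zero.

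Let $c(t)=(1+\dots+t)+t$. Give rows and columns the weights
\[
F(P,i)=p_1+\dots+p_i-\sum_{p\in P}c(p),\qquad
F'(Q,j)=q_1+\dots+q_j+\sum_{q\notin Q}c(q).
\]
At a nonzero entry,
\[
F(P,i)+F'(Q,j)=(p_1+\dots+p_i)+(q_1+\dots+q_j)-c(t).
\]
The $i+j$ smallest elements of the multiset union of $P$ and $Q$ are $1,\dots,t,t$. So this quantity is nonnegative, and it vanishes exactly when $p_i=q_j=t$. The two conditions $p_i=t$ and $q_j=t$ are equivalent, because $P$ and $Q$ together have $t+1$ elements that are at most $t$, counted with multiplicity.

Multiply each row and column by $\epsilon$ raised to its weight, and let $\epsilon\to0$. The rank can only drop. In the limit, row $(P,i)$ can be nonzero only in the column with $j=p_i-i+1$ and $Q=([k]\setminus P)\cup\{p_i\}$. Likewise each column has at most one nonzero entry. The corank of the limit is therefore the number of pairs $(P,i)$ for which $x_{i,\,p_i-i+1}$ is covered by $\lambda$. For the box $(a,b)$ we have $i=u+1-a$ and $p_i=u-a+b$, and there are $g(a,b)$ such sets $P$. This proves \eqref{boxes}.

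\medskip\noindent\textbf{Part 2)} Put
\[
G(t)=\binom{v+t-2}{t-1}=\prod_{c=1}^{v-1}\Big(1+\frac{t-1}c\Big).
\]
Since $u\le v$, we have $g(a,b)\le G(a)G(b)$. For $c\ge1$,
\begin{equation}\label{factor}
\Big(1+\frac{a-1}c\Big)\Big(1+\frac{b-1}c\Big)=1+\frac{a+b-2}c+\frac{(a-1)(b-1)}{c^2}\le1+\frac{ab-1}c .
\end{equation}
Hence $g(a,b)\le G(ab)$. Build $\lambda$ one box at a time, keeping a Young diagram at each step. The $t$-th box $(a,b)$ satisfies $ab\le t$, so
\begin{equation}\label{sum}
\sum_{(a,b)\in\lambda}g(a,b)\le\sum_{t=1}^mG(t)=\binom{v+m-1}{v}.
\end{equation}
Together with \eqref{boxes}, this proves \eqref{kerbound}. \qed

\section{Proof of Theorem \ref{square}}

Now $u=v=n$, $k=2n-1$ and $D=\binom{2n-2}{n-1}$. Set $\ell_m=\binom{n+m-1}{n}/D$. Then $\ell_n=(2n-1)/n$, and $\ell_{m-1}/\ell_m=\frac{m-1}{n+m-1}<\frac12$ for $2\le m\le n$.

We first deduce the assertions about $\MM n$ from the main inequality. Since $\ell_{n-s-1}<2^{-s}$, the floor vanishes when $w=n$ and $2^s\ge n+4\sqrt{sn}$. This gives $\ur(\MM n)\ge2n^2-s$. It applies whenever $s$ is large and
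\[
2^{s-1}+s^2\le n\le 2^s-4\sqrt{s2^s}.
\]
These integers $n$ have density one, and they satisfy $s=\lceil\log_2n\rceil$. For such $n$,
\[
n\ell_{n-s}=\frac{2n-1}{2^s}\prod_{i=1}^s\Big(1-\frac i{2n-i}\Big)\ge\frac{2n-1-s(s+1)}{2^s}\ge1 .
\]
So for $s'\le s$ we have $s'+\lfloor n\ell_{n-s'}\rfloor\ge s'+2^{s-s'}\ge s+1$. The same lower bound is trivial for $s'>s$. Thus \eqref{old} gives at most $2n^2-s-1$.

For the main inequality put $\tau=\sqrt{s/n}$, so that $\tau\le\frac15$ and $n\ge25$. By Proposition \ref{subst}, it suffices to prove that for every $\lambda$ with $m=n-s$ boxes,
\begin{equation}\label{goal}
\ur(M^\lambda)\ge kw-(1+4\tau)\,w\,\ell_{m-1}.
\end{equation}
Part 1 treats the diagrams that are neither a row nor a column. Transposing matrices exchanges rows and columns and preserves border rank, so only the single row is then left. It is treated in Parts 2--4.

\medskip\noindent\textbf{Part 1)} Suppose $\lambda$ is neither a row nor a column. Then it has a removable box $(a,b)$ with $a+b-2\le m/2$. Indeed, if $\lambda$ is a hook, take the end of its shorter arm. Otherwise take a removable box with $a,b\ge2$, for which $a+b-2\le ab/2\le m/2$. By \eqref{boxes}, and by \eqref{sum} applied to the other $m-1$ boxes,
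\[
\dim\ker H_\lambda^{\ww(n-1)}\le D\ell_{m-1}+G(a)G(b).
\]

We compare $G(a)G(b)$ with $D\ell_{m-1}=\prod_{c=1}^n(1+\frac{m-2}c)$ factor by factor. The factor $c=1$ of $G(a)G(b)$ is $ab\le m$. This is at most $(m-1)(1+\frac{m-2}n)$, the product of the factors $c=1$ and $c=n$ of $D\ell_{m-1}$. For $2\le c\le n-1$, the equality in \eqref{factor} bounds the $c$-th factor of $G(a)G(b)$ by
\[
1+\frac{(ab-1)+(a+b-2)}{2c}\le1+\frac{3m-2}{4c}.
\]
The ratio of this to $1+\frac{m-2}c$ is at most $1-\frac{m-6}{8n}\le0.91$. Therefore
\[
\frac{G(a)G(b)}{D\ell_{m-1}}\le0.91^{\,n-2}\le\frac1{0.09\,n}\le\frac4{\sqrt n}\le4\tau,
\]
and \eqref{goal} follows from \eqref{basic}.

\medskip\noindent\textbf{Part 2)} We attach a module to a border rank decomposition.

\begin{lemma}\label{limit}
Let $T\in E\ot B\ot C$ with $\dim E=k=2n-1$ and $\dim B=nw$. Suppose $\ur(T)\le r\le kw$. Then there are subspaces $K^q\subset\ker T^{\ww q}$, for $n-1\le q\le k$, such that $K^q\cdot E\subset K^{q+1}$ for $q<k$ and
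\[
\dim K^q=nw\binom kq-r\binom{k-1}q .
\]
\end{lemma}

\begin{proof}
Given nonzero $a_1,\dots,a_r\in E$ and $b_1,\dots,b_r\in B$, consider the maps
\[
\Lambda^qE\ot B^*\to\bigoplus_{t=1}^r a_t\ww\Lambda^qE,\qquad
\omega\ot\beta\mapsto\big(\beta(b_t)\,a_t\ww\omega\big)_t .
\]
The target has dimension $r\binom{k-1}q$. Surjectivity for all $q\ge n-1$ is a Zariski open condition on the $a_t$ and $b_t$.

This open set is nonempty. Write $B=V^*\ot W^*$. Take a basis $\gamma_l$ of $W^*$, and vectors $\phi_1,\dots,\phi_k\in V^*$ of which any $n$ are independent. Let the $(a_t,b_t)$ be any $r$ of the $kw$ pairs $(e_\nu,\phi_\nu\ot\gamma_l)$. The map then splits into a direct sum indexed by the $l$ and the $q$-element sets $S\subset[k]$. Each summand evaluates on $V$ some of the forms $\phi_\nu$ with $\nu\notin S$. There are at most $k-q\le n$ of these, so each summand is onto.

Hence $T$ is a limit of tensors $T'=\sum_{t=1}^ra_t\ot b_t\ot c_t$ for which all these maps are onto. Their kernels have the stated dimensions, lie in $\ker T'^{\ww q}$, and form a module over $\Lambda E$. Pass to a subsequence along which the kernels converge in the respective Grassmannians. All three properties hold for the limits.
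\end{proof}

\noindent\textbf{Part 3)} We show that subspaces of the kernel grow quickly under multiplication. Let $E_0$ have a basis $f_1,\dots,f_N$. For $Z\subset\BC^N$ and $S\subset[N]$, let $Z_S$ be the space of vectors of $Z$ supported in $S$. Then
\[
\cM(Z)=\bigoplus_{S\subset[N]}f_S\ot Z_S\subset\Lambda E_0\ot Z
\]
is a $\Lambda E_0$-submodule. The next lemma is a version of Sperner's inequality for shadows of families of sets \cite{Spe}.

\begin{lemma}\label{sperner}
Let $1\le d\le N$, and suppose $\dim Z_S=\max(0,|S|-d+1)$ for all $S$. If $L$ is a subspace of the degree $d$ part of $\cM(Z)\ot W$, then for all $h\ge0$,
\[
\dim(L\cdot\Lambda^hE_0)\ge(h+1)\,\frac{\binom N{d+h}}{\binom Nd}\,\dim L .
\]
\end{lemma}

\begin{proof}
Let the torus that rescales the $f_\nu$ act on the factor $\Lambda E_0$. The left side is invariant under this torus and lower semicontinuous in $L$. So we may replace $L$ by a fixed point in the closure of its orbit. Since $Z_S$ is a line when $|S|=d$, we then have
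\[
L=\bigoplus_{|S|=d}f_S\ot Z_S\ot W_S
\]
for some subspaces $W_S\subset W$.

For $|P|=d+h$, the $f_P$-component of $L\cdot\Lambda^hE_0$ is $\sum_{S\subset P}Z_S\ot W_S$. Choose $S_0\subset P$ with $d-1$ elements. As $Z_{S_0}=0$, a generator of $Z_{S_0\cup\{\nu\}}$ has nonzero $\nu$-th coordinate. So the $h+1$ lines $Z_{S_0\cup\{\nu\}}$, for $\nu\in P\setminus S_0$, are independent. The component therefore has dimension at least $\sum_{\nu\in P\setminus S_0}\dim W_{S_0\cup\{\nu\}}$. Average over $S_0$ and sum over $P$. By symmetry every $d$-element set receives the same weight, and the total weight is $(h+1)\binom N{d+h}$.
\end{proof}

\begin{lemma}\label{growth}
Let $\lambda$ be a single row of $m=n-s$ boxes, and let $L$ be a subspace of $\ker H_\lambda^{\ww(n-1)}\ot W$. Then for $1\le j\le n-1$,
\[
\dim(L\cdot\Lambda^jE)\ge\frac{\dim L}{D\ell_{m-1}}\binom{k-1}{n+j-1}\left(\frac{(j+1)k}{n+j}-s-1\right).
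\]
\end{lemma}

\begin{proof}
Put $N=n+m-2$, so that $\binom Nn=D\ell_{m-1}$. Let
\[
E_0=\langle e_1,\dots,e_N\rangle,\qquad V_0=\langle\bv_1,\dots,\bv_m\rangle,\qquad U_0=\langle\bu_1,\dots,\bu_{n-1}\rangle .
\]
The restriction of $H_\lambda$ to $V_0$ is
\[
T_0=\sum_{i=1}^{n-1}\sum_{l=1}^m e_{i+l-1}\ot\bv^l\ot\bu_i\in E_0\ot V_0^*\ot U_0 .
\]
Thus $\ker H_\lambda^{\ww(n-1)}$ contains the kernel of
\[
T_0^{\ww(n-1)}:\Lambda^{n-1}E_0\ot V_0\to\Lambda^nE_0\ot U_0 .
\]
The latter has dimension at least $m\binom N{n-1}-(n-1)\binom Nn=\binom{n+m-1}n$. By \eqref{kerbound}, the two kernels are equal. So $L\subset\ker T_0^{\ww(n-1)}\ot W$.

The tensor $T_0$ is polynomial multiplication, and we diagonalize it by interpolation. Take distinct $\zeta_1,\dots,\zeta_N\in\BC$, and define a basis $f_\nu$ of $E_0$ by $e_t=\sum_\nu\zeta_\nu^{t-1}f_\nu$. Then
\[
T_0=\sum_{\nu=1}^Nf_\nu\ot b_\nu\ot c_\nu,\qquad
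b_\nu=\sum_{l=1}^m\zeta_\nu^{l-1}\bv^l,\qquad c_\nu=\sum_{i=1}^{n-1}\zeta_\nu^{i-1}\bu_i .
\]
Any $m$ of the $b_\nu$ are independent, and so are any $n-1$ of the $c_\nu$. Hence the subspaces
\[
Z'=\{(b_\nu(y))_\nu\mid y\in V_0\}\cong V_0,\qquad Z''=\Big\{z\in\BC^N\ \Big|\ \sum z_\nu c_\nu=0\Big\}
\]
satisfy the hypothesis of Lemma \ref{sperner}, with $d=n-1$ and $d=n$ respectively.

Let $\varepsilon_\nu$ be the standard basis of $\BC^N$, and consider the module map
\[
\iota:\Lambda E_0\ot V_0\to\Lambda E_0\ot\BC^N,\qquad
\omega\ot y\mapsto\sum_\nu b_\nu(y)\,f_\nu\ww\omega\ot\varepsilon_\nu .
\]
Its kernel is identified with $\cM(Z')$. The Koszul flattenings of $T_0$ are $\iota$ followed by $\varepsilon_\nu\mapsto c_\nu$. So $\iota$ maps their kernels into $\cM(Z'')$.

Extend $\iota$ by $\Id_W$. Then $L'=L\cap\ker\iota$ lies in degree $n-1$ of $\cM(Z')\ot W$, and $L''=\iota(L)$ lies in degree $n$ of $\cM(Z'')\ot W$. Moreover $\dim L=\dim L'+\dim L''$. The ratio $\binom N{d+h}/\binom Nd$ does not increase with $d$, so Lemma \ref{sperner} gives
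\[
\dim(L\cdot\Lambda^hE_0)\ge\dim(L'\cdot\Lambda^hE_0)+\dim(L''\cdot\Lambda^hE_0)\ge(h+1)\frac{\binom N{n+h}}{\binom Nn}\dim L .
\]

Finally, $E=E_0\oplus E_1$ with $\dim E_1=s+1$, and
\[
L\cdot\Lambda^jE=\bigoplus_{i\le j}(L\cdot\Lambda^{j-i}E_0)\cdot\Lambda^iE_1 .
\]
Therefore
\[
\dim(L\cdot\Lambda^jE)\ge\frac{\dim L}{\binom Nn}\sum_{i=0}^{s+1}\binom{s+1}i(j+1-i)\binom N{n+j-i},
\]
because the added terms with $i>j$ are at most zero. By Vandermonde's identity the sum equals $(j+1)\binom k{n+j}-(s+1)\binom{k-1}{n+j-1}$. Since $\binom k{n+j}=\frac k{n+j}\binom{k-1}{n+j-1}$, the lemma follows.
\end{proof}

\noindent\textbf{Part 4)} Let $\lambda$ be a single row, and write $\ur(M^\lambda)=kw-\delta$. We may assume $\delta>0$. Apply Lemma \ref{limit} to $H_\lambda\ot\Id_W$ with $r=kw-\delta$. For $1\le j\le n-1$ we obtain
\[
\dim K^{n-1}=\delta D,\qquad
\dim K^{n-1+j}=\binom{k-1}{n+j-1}\left(\frac{jkw}{n-j}+\delta\right).
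\]
Since $K^{n-1}\cdot\Lambda^jE\subset K^{n-1+j}$, Lemma \ref{growth} with $L=K^{n-1}$ yields
\begin{equation}\label{key}
\delta\left(\frac{(j+1)k}{n+j}-s-1\right)\le\ell_{m-1}\left(\frac{jkw}{n-j}+\delta\right).
\end{equation}

Take $j=\lceil\tau n/2\rceil$. As $1/n\le\tau^2\le\tau/5$, we have $j/n\le0.7\tau\le0.14$. Also $k\ge1.96n$. Hence $\frac k{n+j}-1\ge\frac12\ge\ell_{m-1}$, and \eqref{key} implies
\[
\delta\left(\frac{jk}{n+j}-s\right)\le\ell_{m-1}\,\frac{jkw}{n-j}.
\]
Furthermore $\frac{s(n+j)}{jk}\le\frac{2\cdot1.14}{1.96}\,\tau\le1.2\tau$. It follows that
\[
\delta\le\frac{1+0.7\tau}{(1-0.7\tau)(1-1.2\tau)}\,w\,\ell_{m-1}\le(1+4\tau)\,w\,\ell_{m-1}.
\]
The last step holds because, for $\tau\le\frac15$,
\[
(1+4\tau)(1-0.7\tau)(1-1.2\tau)\ge1+2.1\tau-6.76\tau^2\ge1+0.7\tau .
\]
This proves \eqref{goal}, and with it the theorem. \qed

\section{The limits of the rank method}\label{limits}

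The first statement below shows that no other projection of $A$ improves the flattening used for \eqref{old}, so the gain in Theorem \ref{square} is not visible in its rank. The second shows that Proposition \ref{subst} and \eqref{koszul}, with the exterior powers taken on the substituted factor, cannot prove a bound of the form $(2+\epsilon)n^2$.

\begin{proposition}
Let $u=v=n$. Let $T$ be the image of $M^\lambda$ under any linear map $A\to E'$, and put $k'=\dim E'$.
\begin{enumerate}
\item If $k'=2n-1$ and $\lambda$ is a single row of $m<n$ boxes, then $T^{\ww(n-1)}$ has corank at least $w\binom{n+m-1}n$.
\item If $w=n$ and $\lambda$ consists of $t<n$ full rows and fewer than $n$ further boxes, then for all $0\le q<k'$,
\[
|\lambda|+\rank(T^{\ww q})\Big/\binom{k'-1}q<2n^2+n-1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The images of the surviving entries of the last row span a subspace $E''\subset E'$ of dimension at most $n-m$. The image of $T^{\ww(n-1)}$ projects to zero in $\Lambda^n(E'/E'')\ot\bu_n\ot W$. This space has dimension at least $w\binom{n+m-1}n$.

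(2) The tensor $T$ lies in $E'\ot B\ot C'$ with $\dim C'=n(n-t)$. The dimensions of the source and the target give
\[
\frac{\rank(T^{\ww q})}{\binom{k'-1}q}\le\min\left(\frac{k'\dim B}{k'-q},\frac{k'\dim C'}{q+1}\right)\le\frac{k'}{k'+1}(\dim B+\dim C')<2n^2-tn .
\]
Now add $|\lambda|\le tn+n-1$.
\end{proof}

\end{document}
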